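\documentclass{amsart}
\usepackage{enumerate, amssymb}

\def\Fcal{{\mathcal{F}}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\newcommand{\tv}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Galton Watson processes in varying environment: a short proof]{A short proof of the scaling limit theorem for Galton Watson processes in varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bansaye and Simatos on the weak convergence of rescaled Galton Watson processes in varying environment. Offspring distributions need not have any finite moment, and the limit may explode and have a dense set of fixed times of discontinuity.

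The proof rests on one estimate: if each generation is weighted by its truncated moments, then the pairs of distinct generations that are close in time have small total weight. This weight bounds both the error made in passing to the limit in the branching equation and the probability that the process oscillates twice in a short time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper contains a new proof of the scaling limit theorem of Bansaye and Simatos~\cite{BS}. The theorem concerns a sequence of Galton Watson processes $Z_n = (Z_{i,n}, i \geq 0)$ whose offspring distribution depends on the generation $i$, rescaled as $X_n(t) = n^{-1} Z_{\gamma_n(t),n}$. It assumes that the truncated moments and the tails of the offspring distributions, summed over generations, converge. It concludes that $X_n$ converges weakly between bottlenecks, and that the Laplace exponent of the limit solves a backwards integral equation.

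For a constant environment, such results go back to Feller~\cite{Feller}, Lamperti~\cite{Lamperti} and Grimvall~\cite{Grimvall}. Varying environments were treated by Kurtz~\cite{Kurtz78} and Borovkov~\cite{Borovkov} under moment conditions. These are removed in~\cite{BS}, at the price of a drift of finite variation.

Most of the work in~\cite{BS} goes into two steps, and in both the difficulty comes from the fixed times of discontinuity of the limit. The first is the passage to the limit in the discrete branching equation. It is done by isolating the large discontinuities and estimating separately the drift, the variance, and the small and large jumps. The second is tightness, which relies on a criterion proved in a companion paper~\cite{BKS}.

We deduce both steps from the same observation. Give generation $i$ a weight $\mu_{i,n}$, built from its first two truncated moments, and let $Q_n(\delta)$ be the sum of $\mu_{i,n} \mu_{j,n}$ over the pairs $i<j$ of generations completed within time $\delta$ of each other. By the portmanteau theorem, $Q_n(\delta)$ vanishes as $n \to \infty$ and then $\delta \to 0$. This remains true in the presence of fixed discontinuities, because they only contribute to the diagonal $i=j$. Now $Q_n(\delta)$ bounds the error made by freezing the unknown function of the branching equation on \emph{any} partition of mesh $\delta$. It also bounds the probability of two oscillations of $X_n$ in a short time, since these must occur in two distinct generations. So neither step requires locating the discontinuities.

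Two later works are closely related. Fang and Li~\cite{FL} construct the limit processes directly, by solving the backwards equation and a stochastic equation. Building on this construction, Fang, Li and Liu~\cite{FLL} prove a limit theorem under a different hypothesis, expressed through generating functions. Under the hypothesis of~\cite{BS}, the original proof is the only earlier one that we know of.

\subsection*{Organization of the paper}
Section~\ref{sec:notation} states the theorem, explains two corrections to its printed form, and says which ingredients come from earlier work. Section~\ref{sec:preliminary} contains five short lemmas, from which the theorem is deduced in Section~\ref{sec:proof}. No result of~\cite{BS, BKS, FL, FLL} is used. References to the numbering and wording of~\cite{BS} are to its arXiv version.

\section{Notation and results} \label{sec:notation}

\subsection{General notation}

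We keep the notation of~\cite{BS}. A c\`adl\`ag function $f$ of locally finite variation is identified with its Stieltjes measure, so that $f(s,t] = f(t)-f(s)$, $f(s,t) = f(t-)-f(s)$ and $\Delta f(t) = f(t)-f(t-)$. Its total variation on $[0,t]$ is $\tv{f}(t)$. Increasing is meant in the weak sense.

In the process $Z_n$, the individuals of generation $i$ reproduce independently, with numbers of children distributed as an $\N$-valued random variable $\xi_{i,n}$. Given $\gamma_n : [0,\infty) \to \N = \{0,1,\ldots\}$ increasing, c\`adl\`ag and onto, we set $X_n(t) = n^{-1} Z_{\gamma_n(t),n}$ and $t_i^n = \inf\{t : \gamma_n(t) = i\}$. The Laplace exponent $u_n$ is defined, thanks to the branching property, by
\[ \E\big[ e^{-\lambda X_n(t)} \mid X_n(s) = x \big] = e^{-x u_n(s,t,\lambda)}, \quad s \leq t, \ \lambda \geq 0, \ x \in n^{-1}\N. \]

Let $\nu_{i,n}$ be $n$ times the law of $(\xi_{i,n}-1)/n$. It is a measure on $[-1/n,\infty)$. Put
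\[ w(x) = \frac{x^2}{2(1+x^2)}, \quad \alpha_{i,n} = \int \frac{x}{1+x^2} \, \nu_{i,n}(dx), \quad \beta_{i,n} = \int w \, d\nu_{i,n}, \]
and $\mu_{i,n} = \lvert \alpha_{i,n} \rvert + \beta_{i,n}$. Summing over generations, define
\[ \alpha_n(t) = \sum_{i<\gamma_n(t)} \alpha_{i,n}, \quad \beta_n(t) = \sum_{i<\gamma_n(t)} \beta_{i,n}, \quad \nu_n(\, \cdot \times (0,t]) = \sum_{i<\gamma_n(t)} \nu_{i,n} \]
and $\mu_n = \tv{\alpha_n} + \beta_n$. Thus $\mu_n$ puts mass $\mu_{i,n}$ at the time $t_{i+1}^n$ when generation $i$ is replaced by its children.

\subsection{Main result}

\begin{assumption} \label{assumption}
There are c\`adl\`ag functions $\alpha$, of locally finite variation, and $\beta$, increasing, and a $\sigma$-finite measure $\nu$ on $(0,\infty)^2$, with the following properties.
\begin{enumerate}[\normalfont ({A}1)]
\item For all $t \geq 0$, we have $\alpha_n(t) \to \alpha(t)$, $\tv{\alpha_n}(t) \to \tv{\alpha}(t)$, $\beta_n(t) \to \beta(t)$ and
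\[ \nu_n([x,\infty) \times (0,t]) \to \nu([x,\infty) \times (0,t]) \]
whenever $x>0$ and $\nu(\{x\} \times (0,t]) = 0$.
\item If one of $\Delta\alpha(t)$, $\Delta\beta(t)$, $\nu((0,\infty) \times \{t\})$ is not zero, then $\alpha_{\gamma_n(t)-1,n} \to \Delta\alpha(t)$, $\beta_{\gamma_n(t)-1,n} \to \Delta\beta(t)$ and
\[ \nu_{\gamma_n(t)-1,n}([x,\infty)) \to \nu([x,\infty) \times \{t\}) \]
whenever $x>0$ and $\nu(\{(x,t)\}) = 0$.
\end{enumerate}
\end{assumption}

Let $\mu = \tv{\alpha} + \beta$, so that $\mu_n(t) \to \mu(t)$ for all $t$ by (A1). Of (A2) we will only need the following consequence:
\begin{equation} \label{eq:A2}
\mu_{\gamma_n(t)-1,n} \to \Delta\mu(t) \quad \text{whenever } \Delta\mu(t) > 0.
\end{equation}
The last bottleneck before time $t$ is, with $\sup \emptyset = 0$,
\begin{equation} \label{eq:bottleneck}
\wp(t) = \sup \Big\{ s \in [0,t] : \lim_{\varepsilon \to 0} \liminf_{n \to \infty} \inf_{s \leq y \leq t} \P\big( X_n(t) > \varepsilon \mid X_n(y) = 1 \big) = 0 \Big\}.
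\end{equation}
The space $[0,\infty]$ carries the metric $\lvert e^{-x} - e^{-y} \rvert$, and spaces of c\`adl\`ag paths carry the Skorohod $J_1$ topology.

\begin{Thm}[Bansaye and Simatos] \label{thm:main}
Suppose that Assumption~\ref{assumption} holds, or merely {\normalfont (A1)} and~\eqref{eq:A2}. Let $t \geq 0$.
\begin{enumerate}[\normalfont I.]
\item We have $\Delta\alpha(t) \geq -1$ and $\int_{(0,\infty) \times (0,t]} (1 \wedge x^2) \, \nu(dx\,dy) < \infty$, and the formula
\[ \widetilde\beta(t) = \beta(t) - \int_{(0,\infty) \times (0,t]} w(x) \, \nu(dx\,dy) \]
defines a continuous increasing function.

\item For $\lambda>0$ and $s \in [\wp(t),t]$, the sequence $u_n(s,t,\lambda)$ has a limit $u(s,t,\lambda) \in (0,\infty)$. The function $u = u(\,\cdot\,,t,\lambda)$ solves
\begin{multline} \label{eq:u}
u(s) = \lambda + \int_{(s,t]} u \, d\alpha - \int_{(s,t]} u^2 \, d\widetilde\beta \\
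+ \int_{(0,\infty) \times (s,t]} \Big( 1 - e^{-x u(y)} - \frac{x u(y)}{1+x^2} \Big) \nu(dx\,dy), \quad \wp(t) \leq s \leq t.
\end{multline}
It is c\`adl\`ag and satisfies $\inf_{[s,t]} u > 0$ for all $s \in (\wp(t),t]$, and it is the only solution with these two properties.

\item Let $s \in [\wp(t),t]$ and let $x_n \to x \in [0,\infty)$ be initial states. For $s \leq t_1 < \cdots < t_I \leq t$ and $\lambda_1, \ldots, \lambda_I > 0$,
\begin{multline*}
\E\big[ e^{-\lambda_1 X_n(t_1) - \cdots - \lambda_I X_n(t_I)} \mid X_n(s) = x_n \big] \\
\longrightarrow \exp\Big( -x \, u\big(s,t_1,\lambda_1 + u(t_1,t_2,\lambda_2 + \cdots + u(t_{I-1},t_I,\lambda_I) \cdots )\big) \Big).
\end{multline*}

\item With $s$ and $x_n$ as in {\normalfont III}, start $X_n$ from $X_n(s) = x_n$. The stopped processes $X_n(\,\cdot \wedge t)$ are tight and converge weakly in $D([s,t+1],[0,\infty])$. The processes $X_n$ are tight and converge weakly in $D([s,t],[0,\infty])$ as soon as the endpoint $t$ satisfies
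\begin{equation} \label{eq:endpoint}
\Delta\mu_n(t) \to \Delta\mu(t).
\end{equation}
\end{enumerate}
\end{Thm}

\subsection{Around the fixed times of discontinuity}

In~\cite[Theorem~2.1]{BS}, condition (A2) is printed with the index $\gamma_n(t)$ instead of $\gamma_n(t)-1$, and~\eqref{eq:endpoint} does not appear. Let us check that nothing has been lost. Note first that~\eqref{eq:endpoint} is automatic when $\Delta\mu(t) = 0$, since $\Delta\mu_n(t) \leq \mu_n(t-\delta,t]$. The printed assumption can be understood in two ways.

\begin{enumerate}[(a)]
\item \emph{As it is used in the original proof.} In~\cite[Appendix~C]{BS}, the symbols $\alpha_{\gamma_n(t),n}$ and $\beta_{\gamma_n(t),n}$ stand for the jumps $\Delta\alpha_n(t)$ and $\Delta\beta_n(t)$. Then~\eqref{eq:endpoint} holds for all $t$. So does~\eqref{eq:A2}, because $\Delta\mu_n(t) = \mu_{\gamma_n(t)-1,n}$ whenever $\Delta\mu_n(t) > 0$.
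\item \emph{Literally, with time steps tending to zero.} If $t^n_{\gamma_n(t)+1} \to t$, then for each $\delta>0$ we eventually have $\mu_{\gamma_n(t),n} \leq \mu_n(t,t+\delta]$, and so $\mu_{\gamma_n(t),n} \to 0$. The printed condition then forces $\mu$ to be continuous, and again~\eqref{eq:A2} and~\eqref{eq:endpoint} hold for all $t$.
\end{enumerate}

In both cases Theorem~\ref{thm:main} gives the four conclusions of~\cite{BS} with no restriction. The next two examples show that, outside these cases, the two changes are needed.

\begin{Ex}[The index]
Let $\gamma_n$ jump $n$ times in $(1-1/n,1]$, and then at times $2,3,\ldots$ For $i<n$ let $\xi_{i,n}-1$ be Bernoulli with mean $1/n$, and for $i \geq n$ let $\xi_{i,n} = 2$. Then (A1) and the literal printed form of (A2) hold with $\alpha(t) = \lfloor t \rfloor$, $\beta = 0$ and $\nu = 0$, and $\wp = 0$. Given $X_n(0) = 1$, the variable $X_n(1)$ has mean $(1+1/n)^n$ and variance $O(1/n)$. Hence $u_n(0,1,\lambda) \to e\lambda$, whereas~\eqref{eq:u} gives $2\lambda$.
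\end{Ex}

\begin{Ex}[The endpoint]
Let $\gamma_n(y) = \lfloor ny \rfloor$, $t = \sqrt{2}$, and $\xi_{i,n} = 1$ except that $\xi_{\gamma_n(t)-1,n} = 2$. Assumption~\ref{assumption} holds. Started from $1$, the path $X_n$ jumps to $2$ at time $\lfloor nt \rfloor / n$, which tends to $t$ from below. No subsequence converges in $D([0,t],[0,\infty])$.
\end{Ex}

\subsection{Comparison with earlier work}

From~\cite{BS} we keep the approach by Laplace exponents, the recursion~\eqref{eq:u-n} and the measure $\mu_n$. The upper bounds of Lemmas~\ref{lemma:one} and~\ref{lemma:upper} are essentially their Lemmas~3.2, 3.3, B.2 and~B.3. The description of $\wp$ through $u_n$ and its monotonicity are their Lemma~3.4. The derivation of III from II, and the use of $\lambda = 1,2$ to control the increments of $e^{-X_n}$, are also theirs. All of this is proved again below.

What is new is Lemma~\ref{lemma:pairs} and its two uses. In Section~\ref{sub:II} it reduces the passage to the limit, which takes up Appendix~C of~\cite{BS}, to the inequality~\eqref{eq:freeze}. In Section~\ref{sub:IV} it replaces the criterion of~\cite{BKS}, whose proof goes through a time change and results of Kurtz~\cite{Kurtz91}, by the inequality~\eqref{eq:two}. There are two smaller savings. Concavity provides all Lipschitz bounds without computation. It also bounds $u_n$ from below on the closed interval $[\wp(t),t]$, so that $s = \wp(t)$ needs no separate limiting argument. The lower bound in~\cite{BS} is for $s>\wp(t)$.

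Several other ideas are borrowed. The measure $G$ of Lemma~\ref{lemma:G} is Khintchine's canonical measure from the theory of triangular arrays~\cite{GK}. Compactness combined with approximation by step functions is a familiar method for the generalized differential equations introduced by Kurzweil~\cite{Kurzweil}. Fang and Li~\cite[Section~1]{FL} let $\lambda \to \infty$ to see that positivity restricts the jumps of the drift, and we prove property~I in the same way. Proving tightness by conditioning between two oscillations is classical, see Billingsley~\cite{B68, B74}.

Apart from standard facts on weak convergence and martingales, we use Helly's selection theorem and the textbook description of tightness in Skorohod space, recalled in Section~\ref{sub:IV}.

\section{Additional notation and preliminary results} \label{sec:preliminary}

From now on (A1) and~\eqref{eq:A2} are in force. We fix an arbitrary horizon $T$, consider only times in $[0,T]$ and generations $i<\gamma_n(T)$, and set $K = \sup_n \mu_n(T) < \infty$. The letter $C$ denotes a finite constant which may change from line to line. In Lemmas~\ref{lemma:one} and~\ref{lemma:upper}, both $C$ and the meaning of ``$n$ large'' are uniform in the times and the generation.

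\subsection{Additional notation}

The function $u_n(s,t,\cdot\,)$ is minus the logarithm of a Laplace transform, so it is increasing, concave and zero at $0$. Therefore
\begin{equation} \label{eq:scaling}
(1 \wedge c) \, u_n(s,t,\lambda) \leq u_n(s,t,c\lambda) \leq (1 \vee c) \, u_n(s,t,\lambda), \quad c \geq 0.
\end{equation}
The Markov property gives
\begin{equation} \label{eq:composition}
u_n(s,t,\lambda) = u_n(s,r,u_n(r,t,\lambda)), \quad s \leq r \leq t.
\end{equation}
With $\phi_{i,n}(\lambda) = \int (1-e^{-\lambda x}) \, \nu_{i,n}(dx)$, the effect of generation $i$ is
\[ \psi_{i,n}(\lambda) = u_n(t_i^n,t_{i+1}^n,\lambda) - \lambda = -n \log\big( 1 - \phi_{i,n}(\lambda)/n \big). \]
This function is concave and $\psi_{i,n}(\lambda) \geq -\lambda$. For a function $f \geq 0$, let $\Psi_n(f)$ be the signed measure with mass $\psi_{i,n}(f(t_{i+1}^n))$ at $t_{i+1}^n$ for each $i$. By~\eqref{eq:composition} and telescoping,
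\begin{equation} \label{eq:u-n}
u_n(s,t,\lambda) = \lambda + \Psi_n\big(u_n(\,\cdot\,,t,\lambda)\big)(s,t].
\end{equation}

For $x \geq -1$ and $\lambda \geq 0$, define
\[ k(x,\lambda) = \frac{1}{w(x)} \Big( 1 - e^{-\lambda x} - \frac{\lambda x}{1+x^2} \Big) = 2(1-e^{-\lambda x}) - 2 \, \frac{e^{-\lambda x} - 1 + \lambda x}{x^2}, \]
extended continuously by $k(0,\lambda) = -\lambda^2$. The first expression shows that $k$ is concave in $\lambda$. The second shows that $k \leq 2$ and that $k$ is bounded on $[-1,\infty) \times [0,M]$ for each $M$, since $0 \leq e^{-z}-1+z \leq e^M z^2/2$ for $z \geq -M$. By construction,
\begin{equation} \label{eq:phi}
\phi_{i,n}(\lambda) = \lambda \alpha_{i,n} + \int k(x,\lambda) w(x) \, \nu_{i,n}(dx).
\end{equation}

\subsection{Bounds on the Laplace exponents}

\begin{Lem}[One generation] \label{lemma:one}
Let $M \geq 1$. For $n$ large, we have $\lvert \psi_{i,n} \rvert \leq C\mu_{i,n}$ and $\lvert \psi_{i,n} - \phi_{i,n} \rvert \leq C\mu_{i,n}/n$ on $[0,M]$, and $\psi_{i,n}$ is $C\mu_{i,n}$-Lipschitz on $[1/M,M]$. Moreover, $k(x,\cdot\,)$ is $C$-Lipschitz on $[1/M,M]$, uniformly in $x$.
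\end{Lem}

\begin{proof}
On $[0,M+1]$,~\eqref{eq:phi} gives $\lvert \phi_{i,n} \rvert \leq C\mu_{i,n} \leq CK$. Since $\lvert \log(1-z)+z \rvert \leq z^2$ for $\lvert z \rvert \leq 1/2$, the two bounds follow on $[0,M+1]$. Next, a concave function with absolute value at most $B$ on $[0,M+1]$ is $2MB$-Lipschitz on $[1/M,M]$: its slopes there lie between those of its chords over $[M,M+1]$ and $[0,1/M]$. Apply this to $\psi_{i,n}$ and to $k(x,\cdot\,)$.
\end{proof}

\begin{Lem}[Upper bound] \label{lemma:upper}
Let $\lambda>0$. For $n$ large and $y \leq z \leq t$,
\[ u_n(y,t,\lambda) \leq C \quad \text{and} \quad \lvert u_n(y,t,\lambda) - u_n(z,t,\lambda) \rvert \leq C\mu_n(y,z]. \]
\end{Lem}

\begin{proof}
Let $M = (\lambda+3)e^K$. Since $k \leq 2$, we have $\phi_{i,n}(v) \leq (v+2)\mu_{i,n}$. By Lemma~\ref{lemma:one}, $\psi_{i,n}(v) \leq (v+3)\mu_{i,n}$ for $v \in [0,M]$ and $n$ large. So $v_i = u_n(t_i^n,t,\lambda)$ satisfies
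\[ v_i + 3 = v_{i+1} + 3 + \psi_{i,n}(v_{i+1}) \leq (v_{i+1}+3) e^{\mu_{i,n}} \]
if $v_{i+1} \leq M$. Backwards induction from $v_{\gamma_n(t)} = \lambda$ gives $v_i + 3 \leq (\lambda+3) e^{\mu_n(t_i^n,t]} \leq M$. This is the first bound. The second follows from~\eqref{eq:u-n} and Lemma~\ref{lemma:one}.
\end{proof}

\begin{Lem}[Lower bound] \label{lemma:lower}
For $\lambda>0$ we have $\liminf_n \inf_{\wp(t) \leq y \leq t} u_n(y,t,\lambda) > 0$. Moreover, $\wp$ is increasing.
\end{Lem}

\begin{proof}
By~\eqref{eq:scaling} we may take $\lambda = 1$. Let $L(s,t) = \liminf_n \inf_{s \leq y \leq t} u_n(y,t,1)$. With $p = \P(X_n(t)>\varepsilon \mid X_n(y) = 1)$ we have
\[ (1-e^{-\varepsilon}) \, p \leq 1 - e^{-u_n(y,t,1)} \leq \varepsilon + p, \]
so the set in~\eqref{eq:bottleneck} is $\{s : L(s,t) = 0\}$. For $y \leq r \leq t$ and $n$ large,~\eqref{eq:scaling},~\eqref{eq:composition} and Lemma~\ref{lemma:upper} give
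\begin{equation} \label{eq:sandwich}
\big(1 \wedge u_n(r,t,1)\big) \, u_n(y,r,1) \leq u_n(y,t,1) \leq C u_n(y,r,1).
\end{equation}
If $\wp(t) = t$, then $L(\wp(t),t) = 1$. Otherwise, by Lemma~\ref{lemma:upper} and the right-continuity of $\mu$, there is $r \in (\wp(t),t]$ such that $u_n(y,r,1) \geq 1 - C\mu_n(\wp(t),r] \geq 1/2$ for $n$ large and all $y \in [\wp(t),r]$. Since $L(r,t)>0$, the left inequality in~\eqref{eq:sandwich} yields $L(\wp(t),t)>0$.

The right inequality now gives $L(s,r)>0$ whenever $\wp(t) \leq s \leq r \leq t$. Hence $\wp(r) \leq \wp(t)$ for $r \in [\wp(t),t]$, and this is obvious for $r<\wp(t)$.
\end{proof}

\subsection{Two consequences of the assumptions}

The first one is the key estimate. For $\delta>0$, let
\[ Q_n(\delta) = \mu_n^{\otimes 2} \big\{ (y,z) \in [0,T]^2 : y < z \leq y+\delta \big\} \quad \text{and} \quad Q(\delta) = \limsup_{n \to \infty} Q_n(\delta). \]

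\begin{Lem}[Pairs of close generations] \label{lemma:pairs}
$Q(\delta) \to 0$ as $\delta \to 0$.
\end{Lem}

\begin{proof}
For $\delta \geq 0$ let $B_\delta = \{(y,z) \in [0,T]^2 : \lvert y-z \rvert \leq \delta\}$, so that
\[ 2Q_n(\delta) = \mu_n^{\otimes 2}(B_\delta) - \sum_{i<\gamma_n(T)} \mu_{i,n}^2. \]
On $[0,T]$ we have $\mu_n \to \mu$ weakly, hence $\mu_n^{\otimes 2} \to \mu^{\otimes 2}$ weakly. As $B_\delta$ is closed, $\limsup_n \mu_n^{\otimes 2}(B_\delta) \leq \mu^{\otimes 2}(B_\delta)$. If $y<z$ are atoms of $\mu$, then for $n$ large $\mu_n(y,z]>0$ and so $\gamma_n(y)<\gamma_n(z)$. Applying~\eqref{eq:A2} to any finite set of atoms therefore gives
\[ \liminf_{n \to \infty} \sum_{i<\gamma_n(T)} \mu_{i,n}^2 \geq \sum_{y \leq T} \Delta\mu(y)^2 = \mu^{\otimes 2}(B_0). \]
Thus $2Q(\delta) \leq \mu^{\otimes 2}(B_\delta \setminus B_0)$, which tends to $0$.
\end{proof}

The second one combines the variance and the jumps into a single measure.

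\begin{Lem}[Canonical measure] \label{lemma:G}
The function $\widetilde\beta$ is finite and increasing, so that
\[ G(dx\,dy) = w(x) \, \nu(dx\,dy) + \delta_0(dx) \, \widetilde\beta(dy) \]
is a positive measure with second marginal $\beta$. For $s \leq t$, the measures $G_n(dx) = w(x) \, \nu_n(dx \times (s,t])$ converge weakly on $[-1,\infty)$ to $G(dx \times (s,t])$.
\end{Lem}

\begin{proof}
Since $\nu_n([a,\infty) \times (0,t]) \leq K/w(a)$ for $a>0$, the limiting tails in (A1) are finite. So for all but countably many $a>0$, the restrictions of $\nu_n(\,\cdot \times (s,t])$ to $[a,\infty)$ converge weakly to that of $\nu(\,\cdot \times (s,t])$, and
\[ G_n([a,\infty)) \to \int_{[a,\infty) \times (s,t]} w(x) \, \nu(dx\,dy). \]
The total mass of $G_n$ is $\beta_n(s,t]$, which tends to $\beta(s,t]$. The last integral is thus at most $\beta(s,t]$, and letting $a \downarrow 0$ proves the first assertion. For $a<0$ we have $G_n([a,\infty)) \to \beta(s,t]$, because $G_n$ is carried by $[-1/n,\infty)$. So the total mass of $G_n$, and its tails at a dense set of points, converge to those of $G(\,\cdot \times (s,t])$.
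\end{proof}

For bounded measurable $f \geq 0$, define the signed measure
\[ \Psi(f)(A) = \int_A f \, d\alpha + \int_{[0,\infty) \times A} k(x,f(y)) \, G(dx\,dy). \]
Equation~\eqref{eq:u} then reads $u(s) = \lambda + \Psi(u)(s,t]$. If $f$ and $g$ map $A$ into $[1/M,M]$, Lemma~\ref{lemma:one} gives
\begin{equation} \label{eq:lipschitz}
\lvert \Psi(f)(A) - \Psi(g)(A) \rvert \leq C \int_A \lvert f-g \rvert \, d\mu.
\end{equation}
Finally, consider constants $\ell_n \to \ell > 0$. By Lemma~\ref{lemma:one},~\eqref{eq:phi} and Lemma~\ref{lemma:G},
\begin{equation} \label{eq:constant}
\Psi_n(\ell_n)(s,t] = \ell \, \alpha_n(s,t] + \int k(x,\ell) \, G_n(dx) + o(1) \longrightarrow \Psi(\ell)(s,t].
\end{equation}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\subsection{Proof of property I}

Lemma~\ref{lemma:G} shows that $\widetilde\beta$ is increasing, and gives the integrability condition because $1 \wedge x^2 \leq 4w(x)$. As $\widetilde\beta$ is c\`adl\`ag, it remains to prove that $\Delta\widetilde\beta(t) = 0$ and $\Delta\alpha(t) \geq -1$. This is clear if $\Delta\mu(t) = 0$, so suppose that $\Delta\mu(t)>0$.

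Let $s<t$ and $\lambda>0$. For $n$ large, generation $\gamma_n(t)-1$ is completed during $(s,t]$. Using $\psi_{i,n}(\lambda) \geq -\lambda$ for this generation and Lemma~\ref{lemma:one} for the others, we get
\[ \Psi_n(\lambda)(s,t] \geq -\lambda - C\big( \mu_n(s,t] - \mu_{\gamma_n(t)-1,n} \big). \]
By~\eqref{eq:constant} and~\eqref{eq:A2}, $\Psi(\lambda)(s,t] \geq -\lambda - C\mu(s,t)$. Letting $s \uparrow t$ and using $k \leq 2$,
\[ -\lambda \leq \Psi(\lambda)(\{t\}) \leq \lambda \Delta\alpha(t) - \lambda^2 \Delta\widetilde\beta(t) + 2\Delta\beta(t). \]
As $\lambda \to \infty$, this forces first $\Delta\widetilde\beta(t) = 0$ and then $\Delta\alpha(t) \geq -1$.

\subsection{Proof of property II} \label{sub:II}

Fix $t$ and $\lambda>0$, and write $\wp = \wp(t)$ and $u_n = u_n(\,\cdot\,,t,\lambda)$. We show that every subsequence of $(u_n)$ has a further subsequence converging on $[\wp,t]$ to a solution of~\eqref{eq:u} with the required properties, and that this solution is unique.

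\medskip
\noindent\textit{First step: compactness.} By Lemmas~\ref{lemma:upper} and~\ref{lemma:lower}, there are $M$ and $C$ such that, for $n$ large, $u_n$ maps $[\wp,t]$ into $[1/M,M]$ and $u_n + C\mu_n$ is increasing. By Helly's theorem, from any subsequence we can extract one along which $u_n$ converges at every point of $[\wp,t]$. The limit $u$ takes values in $[1/M,M]$. It satisfies $\lvert u(y)-u(z) \rvert \leq C\mu(y,z]$ for $y \leq z$, so it is c\`adl\`ag.

\medskip
\noindent\textit{Second step: the equation.} Clearly $u(t) = \lambda$. Let $\wp \leq s<t$, take any partition $s = s_0 < \cdots < s_J = t$ of mesh at most $\delta$, and set $\pi(y) = s_j$ for $y \in (s_{j-1},s_j]$. By Lemmas~\ref{lemma:one} and~\ref{lemma:upper},
\begin{equation} \label{eq:freeze}
\big\lvert \Psi_n(u_n)(s,t] - \Psi_n(u_n \circ \pi)(s,t] \big\rvert \leq C \int_{(s,t]} \mu_n(y,\pi(y)] \, \mu_n(dy) \leq C Q_n(\delta),
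\end{equation}
where $C$ does not depend on the partition. The first term on the left is $u_n(s)-\lambda$, by~\eqref{eq:u-n}. The second is the finite sum $\sum_j \Psi_n(u_n(s_j))(s_{j-1},s_j]$, which by~\eqref{eq:constant} tends to $\Psi(u \circ \pi)(s,t]$ along the subsequence. Hence
\[ \lvert u(s) - \lambda - \Psi(u \circ \pi)(s,t] \rvert \leq C Q(\delta). \]
Let $\delta \to 0$. The right-hand side vanishes by Lemma~\ref{lemma:pairs}. By right-continuity $u \circ \pi \to u$ pointwise, so $\Psi(u \circ \pi)(s,t] \to \Psi(u)(s,t]$ by~\eqref{eq:lipschitz} and dominated convergence. Thus $u$ solves~\eqref{eq:u}.

\medskip
\noindent\textit{Third step: uniqueness.} Suppose that $v \neq u$ is another solution with the properties listed in II, and let $r = \sup\{y \in [\wp,t] : u(y) \neq v(y)\}$. The two functions agree on $(r,t]$, and then at $r$ by~\eqref{eq:u}. So $r>\wp$, and $D(s) = \sup_{[s,r)} \lvert u-v \rvert$ is positive for every $s \in [\wp,r)$. Both functions are bounded and bounded away from $0$ on $[(\wp+r)/2,t]$. Hence~\eqref{eq:lipschitz} gives
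\[ D(s) \leq C\mu(s,r) D(s), \quad (\wp+r)/2 \leq s < r. \]
This is impossible, since the mass $\mu(s,r)$ of the open interval tends to $0$ as $s \uparrow r$.

\subsection{Proof of property III}

By the Markov property, the expectation in III equals
\[ \exp\Big( -x_n u_n\big(s,t_1,\lambda_1 + u_n(t_1,t_2,\lambda_2 + \cdots + u_n(t_{I-1},t_I,\lambda_I) \cdots )\big) \Big). \]
Put $t_0 = s$. Lemma~\ref{lemma:lower} gives $\wp(t_j) \leq \wp(t) \leq t_{j-1}$. So by II and~\eqref{eq:scaling}, $u_n(t_{j-1},t_j,\ell_n) \to u(t_{j-1},t_j,\ell)$ whenever $\ell_n \to \ell>0$. Apply this for $j = I, \ldots, 1$ in turn.

\subsection{Proof of property IV} \label{sub:IV}

We may assume $s<t$. Since $x \mapsto e^{-x}$ is an isometry from $[0,\infty]$ onto $[0,1]$, we work with $W_n = e^{-X_n}$, whose natural filtration is denoted by $(\Fcal_y)$. With all times in $[s,t]$, let
\[ V_n(\delta) = \sup_{y_1 \leq y_2 \leq y_3 \leq y_1+\delta} \lvert W_n(y_2)-W_n(y_1) \rvert \wedge \lvert W_n(y_3)-W_n(y_2) \rvert. \]
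We use the following criterion~\cite[Theorem~15.3]{B68}. \emph{Uniformly bounded c\`adl\`ag processes $W_n$ are tight in $D([s,t],\R)$ if $V_n(\delta)$ and the oscillations of $W_n$ on $[s,s+\delta)$ and on $[t-\delta,t)$ tend to $0$ in probability, as $n \to \infty$ and then $\delta \to 0$.}

\medskip
\noindent\textit{First step: one oscillation.} For $x \geq 0$, $b>0$ and $0 \leq a \leq b$, convexity gives $e^{-ax} \leq (a/b) e^{-bx} + 1 - a/b$, and so $0 \leq e^{-ax} - e^{-bx} \leq (b-a)/b$. Hence for $j = 1,2$ and $n$ large,
\[ \big\lvert \E[ W_n(t_{i+1}^n)^j \mid X_n(t_i^n) = x ] - e^{-jx} \big\rvert = \big\lvert e^{-(j+\psi_{i,n}(j))x} - e^{-jx} \big\rvert \leq \lvert \psi_{i,n}(j) \rvert \leq C\mu_{i,n}. \]
Expanding the square, we find a constant $C$, fixed from now on, such that $(W_n-c)^2 - C\mu_n$ is a supermartingale for every $c \in [0,1]$.

Fix $\varepsilon>0$ and let $\tau(y) = \inf\{z \in (y,t] : \lvert W_n(z)-W_n(y) \rvert \geq \varepsilon\}$, with $\inf \emptyset = \infty$ and $\tau(\infty) = \infty$. Conditionally on $\Fcal_y$, take $c = W_n(y)$ and stop at $\tau(y) \wedge z$. This gives
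\begin{equation} \label{eq:one}
\P(\tau(y) \leq z \mid \Fcal_y) \leq C\varepsilon^{-2} \mu_n(y,z], \quad s \leq y \leq z \leq t.
\end{equation}
Taking left limits in $z$, we also get $\P(\tau(y)<z) \leq C\varepsilon^{-2} \mu_n(y,z)$ for $y<z$.

It follows that the oscillations of $W_n$ on $[s,s+\delta)$ and on $[t-\delta,t)$ exceed $2\varepsilon$ with probability at most $C\varepsilon^{-2} \mu_n(s,s+\delta]$ and $C\varepsilon^{-2} \mu_n(t-\delta,t)$ respectively. We have $\mu_n(s,s+\delta] \to \mu(s,s+\delta]$ and, under~\eqref{eq:endpoint}, $\mu_n(t-\delta,t) \to \mu(t-\delta,t)$. Both limits vanish as $\delta \to 0$.

\medskip
\noindent\textit{Second step: two oscillations.} Let $[a,b] \subset [s,t]$ and $\sigma = \tau(a)$. Applying~\eqref{eq:one} at each of the finitely many possible values of $\sigma$, and then Fubini's theorem, we obtain
\begin{equation} \label{eq:two}
\begin{split}
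\P(\tau(\sigma) \leq b) \leq \frac{C}{\varepsilon^2} \, \E\big[ \mu_n(\sigma,b] ; \sigma \leq b \big] & = \frac{C}{\varepsilon^2} \int_{(a,b]} \P(\sigma<z) \, \mu_n(dz) \\
& \leq \frac{C^2}{\varepsilon^4} \int_{(a,b]} \mu_n(a,z) \, \mu_n(dz).
\end{split}
\end{equation}
Suppose that $\tau(\sigma)>b$. Among three times $y_1 \leq y_2 \leq y_3$ in $[a,b]$, two consecutive ones lie both in $[a,\sigma)$ or both in $[\sigma,\tau(\sigma))$, so the corresponding values of $W_n$ differ by at most $2\varepsilon$.

Now sum~\eqref{eq:two} over the intervals $[a,b] = [s+j\delta, s+(j+2)\delta] \cap [s,t]$, $j \geq 0$. Every triple in the definition of $V_n(\delta)$ lies in one of them, and each $z$ belongs to at most two of the corresponding $(a,b]$. Therefore
\[ \P(V_n(\delta) > 2\varepsilon) \leq 2C^2 \varepsilon^{-4} Q_n(2\delta). \]
By Lemma~\ref{lemma:pairs} and the first step, $(W_n)$ is tight on $[s,t]$ under~\eqref{eq:endpoint}. For the stopped processes on $[s,t+1]$ and small $\delta$, the first two quantities in the criterion are unchanged and the third is zero, so~\eqref{eq:endpoint} is not needed.

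\medskip
\noindent\textit{Third step: convergence.} By III, all mixed moments of $(W_n(t_1), \ldots, W_n(t_I))$ converge, a zero exponent being handled by omitting the corresponding time. These vectors lie in $[0,1]^I$, so they converge in law. Any two weak limit points thus have the same finite-dimensional distributions on a dense set of times containing the endpoints, namely outside their interior fixed times of discontinuity. Hence they coincide. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
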